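\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\textsc{The Associated Varieties of the Higher Rank\\ Argyres--Douglas Vertex Algebras}}
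\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use a cone in an indefinite lattice to study the vertex algebras that Creutzig attached to a simply-laced root system and an integer $p\geq 2$. In every rank, and for every $p$, we show that they are simple, strongly finitely generated and quasi-lisse, and we identify their associated varieties with explicit hypertoric varieties. In type $A$ this confirms the Higgs branch conjecture of Beem--Rastelli for Creutzig's chiral algebras of the Argyres--Douglas theories $(A_{N-1},A_{N(p-1)-1})$.
\end{abstract}

\section{Introduction}

In 2013 Beem, Lemos, Liendo, Peelaers, Rastelli and van Rees \cite{BLLPRR} attached a vertex algebra to each four-dimensional $\mathcal N=2$ superconformal field theory. For the theories of Argyres--Douglas type, candidates for these algebras have since been built
\begin{enumerate}
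\item by Drinfeld--Sokolov reduction of affine vertex algebras at admissible levels,
\item by gauging products of such reductions, and
\item by gluing the logarithmic vertex algebras of Feigin--Tipunin \cite{FT} to Heisenberg algebras of negative level.
\end{enumerate}
The \emph{Higgs branch conjecture} of Beem--Rastelli \cite{BR} predicts that the vertex algebra $V$ of a theory is strongly finitely generated, and that its associated variety $X_V$, in the sense of Arakawa \cite{A1}, is the Higgs branch. In particular $V$ should be \emph{quasi-lisse} \cite{AK}, meaning that $X_V$ has finitely many symplectic leaves. For the first construction $X_V$ can be computed from \cite{A2} (cf.\ \cite{SXY}). See \cite{ADS,SYZ} for recent work on other levels.

The third construction is due to Creutzig \cite{C}. It attaches a vertex algebra $\cB$ to a simply-laced simple Lie algebra $\g$ and an integer $p\geq2$. For $\g=\mathfrak{sl}_N$ the character of $\cB$ is the Schur index \cite{BN} of the theory $(A_{N-1},A_{N(p-1)-1})$, and $\cB$ is the proposed chiral algebra of that theory. For $N=2$ it is a subregular W-algebra of admissible level \cite{ACGY}, and for $(N,p)=(3,2)$ it is the affine algebra of $\mathfrak{sl}_3$ at level $-3/2$ (cf.\ \cite{AMW}). In these cases the conjecture follows from \cite{A2}. We know of no other case in which $X_\cB$, or even the strong finite generation of $\cB$, has been established.

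In this paper we treat all $\g$ and all $p\geq 2$. The method comes from the work \cite{DH} of Duncan--Harvey on umbral moonshine. They observed that an indefinite lattice still yields a positively graded vertex algebra, if the lattice is replaced by a cone on which the bilinear form is non-negative.

To describe the cone we need, let $\ell$ be the rank of $\g$, and identify a Cartan subalgebra $\h$ with its dual so that roots have square length $2$. Let $W$ be the Weyl group and $\rho$ the Weyl vector. Fix a lattice $\Lambda$ between the root lattice $Q$ and the weight lattice $P$, and write $\Lambda_+$ for its dominant part. (The physical case is $\Lambda=P$.) For $\lambda\in\Lambda_+$ let $L_\lambda$ be the irreducible $\g$-module with highest weight $\lambda$, and let $L_\lambda^\mu$ be its $\mu$-weight space. Set
\begin{gather}\label{eqn:lattice}
\Gamma:=\{(\lambda,\mu)\in\Lambda\times\Lambda\mid \lambda-\mu\in Q\},\qquad
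\langle(\lambda,\mu),(\lambda',\mu')\rangle:=p(\lambda,\lambda')-p(\mu,\mu'),\\
D:=\{(\lambda,\mu)\in\Gamma\mid \lambda\in\Lambda_+,\ L_\lambda^\mu\neq0\}.\label{eqn:cone}
\end{gather}
Then $\Gamma$ is an even lattice of signature $(\ell,\ell)$, and $D$ is a cone in it. The algebra $\cB$ is a sum over $D$ (cf.\ (\ref{eqn:B})). It is graded by $\mu\in\Lambda$ as well as by conformal weight. Write $(q;q)_\infty:=\prod_{n>0}(1-q^n)$.

\begin{thm}\label{thm:one}
For every $\g$, $\Lambda$ and $p\geq2$ as above, the vertex algebra $\cB$ is simple and strongly finitely generated. Its graded dimension is
\begin{gather}\label{eqn:char}
\frac{1}{(q;q)_\infty^{2\ell}}\sum_{(\lambda,\mu)\in D}\dim L_\lambda^\mu\;\zeta^\mu\,
q^{\frac p2((\lambda,\lambda)-(\mu,\mu))+(p-1)(\lambda,\rho)}\prod_{\alpha>0}\left(1-q^{(\lambda+\rho,\alpha)}\right).
\end{gather}
\end{thm}

To state the main result, let $\CC[\h]\otimes\CC[\Lambda]$ be the coordinate ring of the cotangent bundle of the torus with character lattice $\Lambda$. Write $t^\mu$ for the characters, so that $\{x,t^\mu\}=(x,\mu)t^\mu$ for $x\in\h$. Define
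\begin{gather}\label{eqn:A}
r_\mu:=t^\mu\prod_{\alpha>0}\alpha^{(p-1)\max(0,-(\alpha,\mu))},\qquad
\cA:=\bigoplus_{\mu\in\Lambda}\CC[\h]\,r_\mu .
\end{gather}
By \cite[\S4]{BFN}, the hypertoric variety $\Spec\cA$ is the Coulomb branch of the abelian gauge theory with $p-1$ hypermultiplets of charge $\alpha$ for each positive root $\alpha$. For a vertex algebra $V$, recall that $R_V:=V/C_2(V)$ is a Poisson algebra, where $C_2(V)$ is spanned by the $u_{(-2)}v$, and that $X_V$ is its reduced spectrum.

\begin{thm}\label{thm:two}
The quotient of $R_\cB$ by its nilradical is isomorphic to $\cA$ as a $\Lambda$-graded Poisson algebra. Thus $X_\cB\simeq\Spec\cA$ is irreducible of dimension $2\ell$, and $\cB$ is quasi-lisse.
\end{thm}

The Higgs branch of the theory $(A_{N-1},A_{N(p-1)-1})$ is the Coulomb branch of its three-dimensional mirror, which is the abelian quiver theory on a complete graph \cite{X,DZH}. So we obtain the following case of the conjecture of Beem--Rastelli.

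\begin{cor}\label{cor:higgs}
Let $\g=\mathfrak{sl}_N$ and $\Lambda=P$. Then $X_\cB$ is the Coulomb branch of the abelian quiver theory with $N$ nodes and $p-1$ edges between each pair of nodes.
\end{cor}

Note that the identification of $\cB$ with the chiral algebra of a physical theory is the proposal of \cite{C}, and is not part of what we prove. Note also that \cite{C} considers variants of $\cB$ for all nilpotent orbits, and only the principal orbit is treated here.

A reader of \cite{DH} may wonder where a symplectic variety comes from. The cone used there contains no null vectors. Ours meets the light cone along the faces $\mu\in W\lambda$, and the vectors of $\cB$ on these faces become the functions $r_\mu$. The non-negativity of the form on $D$ is what allows us to pass finite generation from one null face to all of $\cB$.

We build on several earlier ideas. The group action that we use was found by Feigin--Tipunin \cite{FT} and established by Sugimoto \cite{S1}. For $p$ at least the Coxeter number minus one, Proposition \ref{prop:irr} is due to Sugimoto \cite{S2} (see also \cite{LS}). That range misses, for example, the theories $(A_{N-1},A_{N-1})$ with $N\geq4$, so we give a separate proof. Deducing finite generation from an algebra of highest weight vectors is classical in invariant theory \cite{G}. Realizing chiral algebras in isotropic lattice algebras, with the Higgs branch as a guide, is the approach of \cite{BMR}. The twist in \S\ref{sec:twist} couples a vertex algebra to a constant connection, in the spirit of \cite{FL}. Other vertex algebras attached to hypertoric varieties are constructed by BRST reduction in \cite{K}.

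The paper has two parts. In \S\ref{sec:va} we construct $\cB$ from the cone $D$, determine its module structure, and show that it is strongly finitely generated. In \S\ref{sec:av} we turn to Poisson geometry. The main step is a uniqueness result for twisted characters in \S\ref{sec:twist}, and the results stated above are proved in \S\ref{sec:higgs}. Some examples are tabulated in \S\ref{sec:ex}.

We write $\alpha_i$ for the simple roots, $s_i$ for the simple reflections and $w_0$ for the longest element of $W$, and we set $\lambda^*:=-w_0\lambda$. The simply connected group of $\g$ is $G$, with maximal torus $T$ and lower Borel subgroup $B_-$.

\section{Vertex Algebra}\label{sec:va}

We fix notation for the lattice vertex algebra of $\Gamma$ in \S\ref{sec:latt}, and study screening operators on it in \S\ref{sec:scr}. The cone enters in \S\ref{sec:cone}. We define $\cB$ in \S\ref{sec:main}, and produce strong generators for it in \S\ref{sec:gen}.

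\subsection{Lattice Vertex Algebra}\label{sec:latt}

For $x\in\h$ write $x(n)$ and $\bar x(n)$ for the Heisenberg modes attached to $(x,0)$ and $(0,x)$. For $a\in\h$ let $F_a$ be the Fock space of polynomials in the $x(-n)$, $n>0$, applied to a vector $e^a$ with $x(0)e^a=p(x,a)e^a$. Define $\pi_a$ and $\bar e^a$ in the same way, using the $\bar x(n)$ and $-p$. Both spaces are graded by \emph{level}, with $x(-n)$ and $\bar x(-n)$ raising level by $n$. The lattice vertex algebra of $\Gamma$ is
\[
V_\Gamma=\bigoplus_{(\lambda,\mu)\in\Gamma}F_\lambda\otimes\pi_\mu .
\]
Up to signs depending only on lattice vectors, its vertex operators are tensor products of the standard intertwining operators
$\cY(\cdot,z):F_\lambda\otimes F_a\to z^{p(\lambda,a)}F_{\lambda+a}((z))$
and their analogues for the $\pi_\mu$. We call the sum of the terms with fixed $\mu$ a \emph{sector}.

Set $\sigma:=(1-1/p)\rho$, and subtract $\sigma(-2)\vac$ from the standard conformal vector. Then $e^\lambda\otimes\bar e^\mu$ has conformal weight $\Delta(\lambda)-\frac p2(\mu,\mu)$, where
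\[
\Delta(\lambda):=\tfrac p2(\lambda,\lambda)+(p-1)(\lambda,\rho).
\]
The central charge is $2\ell-12p(\sigma,\sigma)$. We write $w\circ a:=w(a+\sigma)-\sigma$ for $w\in W$.

We use two ways of evaluating a vector $v\in F_\lambda$ at $a\in\h$. Both send $e^\lambda$ to $1$.
\begin{itemize}
\item The number $\eps_a(v)$ is obtained by substituting $p(x,a)$ for $x(-1)$, and $0$ for $x(-n)$ when $n>1$. Define $\bar\eps_a$ on $\pi_\mu$ similarly, with $-p$ in place of $p$.
\item The number $P_v(a)$ is obtained by substituting $(-1)^{n-1}p(x,a)$ for $x(-n)$. It is the coefficient of $e^{\lambda+a}$ in $\cY(v,1)e^a$.
\end{itemize}
If $v$ has level $m$ then $P_v$ is a polynomial of degree at most $m$, and its part of degree $m$ is $a\mapsto\eps_a(v)$. Wick's theorem gives
\begin{gather}\label{eqn:wick}
z^{-p(\lambda,\lambda')}e^{-p(\lambda,a)z}\,\eps_a(\cY(u,z)v)\in\eps_a(u)\eps_a(v)+z^{-1}\CC[z^{-1}]
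\end{gather}
for $u\in F_\lambda$ and $v\in F_{\lambda'}$. The same holds for $\bar\eps_a$, with $-p$ in place of $p$.

\begin{lem}[cf.\ \cite{DM}]\label{lem:inj}
The map $V_\Gamma\otimes V_\Gamma\to V_\Gamma((z))$ given by $u\otimes v\mapsto Y(u,z)v$ is injective.
\end{lem}
\begin{proof}
Suppose that $\sum_i Y(u_i,z)v_i=0$ with the $v_i$ linearly independent. By locality the same holds with $Xv_i$ in place of $v_i$, for any product $X$ of modes. Since $V_\Gamma$ is simple and of countable dimension, the density theorem gives $Y(u_i,z)=0$ for each $i$.
\end{proof}

\subsection{Screening Operators}\label{sec:scr}

Let $f_i$ be the zero mode of the weight one primary vector $e^{-\alpha_i}\otimes\vac$. It is a derivation of $V_\Gamma$ that preserves sectors and conformal weights. Up to sign it acts on the first tensor factor only. If $n=(\lambda,\alpha_i)\geq0$ then $\Delta(\lambda-(n+1)\alpha_i)=\Delta(\lambda)+n+1$, so
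\begin{gather}\label{eqn:top}
f_i^{n+1}e^\lambda=0.
\end{gather}
Taking $\lambda=-\alpha_j$ we see that the $f_i$ satisfy the Serre relations. Let $T$ act on $F_\lambda\otimes\pi_\mu$ with weight $\lambda$. Each sector has finite-dimensional weight spaces, so we obtain a rational action of $B_-$ on $V_\Gamma$ by automorphisms.

Let $F^{(i)}\subset F_0$ be the vertex subalgebra generated by the $x(-1)\vac$ with $x\perp\alpha_i$, and by the Virasoro element $\frac1{4p}\alpha_i(-1)^2\vac-\frac{p-1}{2p}\alpha_i(-2)\vac$. It commutes with $f_i$. We quote the following fact about the Virasoro algebra at central charge $1-6(p-1)^2/p$. It is a consequence of the Felder exact sequence for the triplet algebra (see \cite{AM}, and the summary in \cite[\S3]{CNS}).

\begin{prop}\label{prop:rankone}
Let $n=(\lambda,\alpha_i)\geq0$. The kernel of $f_i^{n+1}$ on $F_\lambda$ is $F^{(i)}e^\lambda$. It is an irreducible $F^{(i)}$-module, and its generating function by level is $(1-q^{n+1})/(q;q)_\infty^\ell$.
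\end{prop}

Define $c_n(t):=\prod_{j=0}^{n-1}\prod_{m=1}^{p-1}(pt+pj+m)$.

\begin{lem}\label{lem:refl}
Let $n=(\lambda,\alpha_i)\geq0$. There is a constant $C\neq0$ such that
\[
P_{f_i^nv}(s_i\circ a)=C\,c_n((a+\sigma,\alpha_i))\,P_v(a)
\]
for all $v\in F^{(i)}e^\lambda$. In particular $f_i^n$ is injective on $F^{(i)}e^\lambda$.
\end{lem}
\begin{proof}
Write $v=Xe^\lambda$, where $X$ is a polynomial in the Virasoro and Heisenberg modes of $F^{(i)}$. If $u$ is a highest weight vector, then the matrix element of $\cY(Xu,1)$ between two highest weight vectors is a multiple of that of $\cY(u,1)$. The factor depends only on $X$ and the three highest weights. Now $e^\lambda$ and $f_i^ne^\lambda$ have the same highest weight. So do $e^a$ and $e^{s_i\circ a}$, and so do $e^{a+\lambda}$ and $e^{s_i\circ a+s_i\lambda}$. Thus it suffices to take $v=e^\lambda$.

Put $t=(a+\sigma,\alpha_i)$, so that $-p(\alpha_i,s_i\circ a)=pt+p-1$. Then $P_{f_i^ne^\lambda}(s_i\circ a)$ is, up to sign,
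\[
\operatorname{Res}_{x_1,\dots,x_n}\prod_{j<k}(x_j-x_k)^{2p}\prod_jx_j^{-pn}(1+x_j)^{pt+p-1}.
\]
For integers $A,B\geq 0$ the Morris identity \cite{M} states that the constant term of
\[
\prod_j(1-x_j)^A(1-x_j^{-1})^B\prod_{j\neq k}(1-x_j/x_k)^p
\qquad\text{is}\qquad
\prod_{j=0}^{n-1}\frac{(A+B+jp)!\,((j+1)p)!}{(A+jp)!\,(B+jp)!\,p!}.
\]
Replace $x_j$ by $-x_j$, and take $A=pt$ and $B=p-1$. This gives the formula when $pt$ is a non-negative integer, and hence for all $t$. The last claim follows because $F^{(i)}e^\lambda$ is irreducible.
\end{proof}

For $\lambda\in\Lambda_+$ define
\begin{gather}\label{eqn:M}
M_\lambda:=\{u\in F_\lambda\mid f_i^{(\lambda,\alpha_i)+1}u=0\text{ for all }i\}=\bigcap_iF^{(i)}e^\lambda .
\end{gather}
Let $\cW\subset F_0$ be the image under the Miura map of the universal principal W-algebra of $\g$, at the level $k$ with $k+h^\vee=1/p$. We recall (cf.\ \cite[Ch.~15]{FBZ}) that $\cW\subset M_0$, and that $\cW$ is freely generated by elements $w_1,\dots,w_\ell$ of conformal weights $d_j\geq 2$. The part of $w_j$ of top polynomial degree is $I_j$, evaluated on the $x(-1)$, where $I_1,\dots,I_\ell$ are basic invariants of $W$. In particular, every character of $R_\cW$ is of the form $\eps_a$, and the restriction of $\eps_a$ to $\cW$ depends only on the orbit $Wa$.

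\begin{lem}\label{lem:W}
We have $M_0=\cW$. The vectors $e^\lambda$, for $\lambda\in\Lambda_+$, have distinct highest weights for $\cW$. For some $a\in\h$ the $\cW$-module $F_a$ is irreducible.
\end{lem}
\begin{proof}
Filter $F_0$ by polynomial degree. The associated graded ring is the ring of differential polynomials on $\h$. For a root $\alpha$, let $O_\alpha$ be the differential subring generated by $\alpha^2$ and $\alpha^\perp$. The leading term of an element of $F^{(i)}$ lies in $O_{\alpha_i}$. So the leading term $S$ of an element of $M_0$ is $W$-invariant, and lies in every $O_\alpha$.

The Jacobian of the $I_j$ is a multiple of $\delta:=\prod_{\alpha>0}\alpha$. So $S$ is uniquely a polynomial in the $\partial^nI_j$, $n\geq1$, with coefficients in $\CC[\h][1/\delta]$. With respect to the coordinates $\alpha^2$ and $\alpha^\perp$ the Jacobian is a multiple of $\delta/\alpha$, so the coefficients have no pole along $\alpha=0$. They are therefore invariant polynomials, and $S$ is the leading term of an element of $\cW$. Induction on degree gives $M_0=\cW$.

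The zero mode of $w_j$ acts on $e^a$ by $P_{w_j}(a)$. By the case $n=0$ of Lemma \ref{lem:refl} these polynomials are invariant under the $\circ$-action, and their leading terms are basic invariants. So they separate $\circ$-orbits. The $\lambda+\sigma$ are dominant, so the second claim follows.

Finally let $a=sa_0$ with $a_0$ regular. For $n\neq0$, the mode of $s^{1-d_j}w_j$ that lowers level by $n$ is a polynomial in $s^{-1}$. Its constant term is $x_j(n)$, where the $x_j$ are multiples of the gradients of the $I_j$ at $a_0$, and form a basis of $\h$. So, for a given positive level and all but finitely many $s$, that level of $F_a$ is generated from $e^a$ and contains no singular vector. Thus $F_a$ is irreducible for all but countably many $s$.
\end{proof}

\subsection{Cone Vertex Algebra}\label{sec:cone}

For $\nu,\nu'\in\Lambda_+$ write $y\otimes y'\mapsto yy'$ for the Cartan product $L_\nu\otimes L_{\nu'}\to L_{\nu+\nu'}$. It is surjective and has no zero divisors, being the multiplication in the coordinate ring of the basic affine space. So the set $D$ of (\ref{eqn:cone}) is closed under addition. The weights of $L_\lambda$ lie in the convex hull of $W\lambda$, and $(w\lambda,w'\lambda')\leq(\lambda,\lambda')$ for $\lambda,\lambda'$ dominant. Hence
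\begin{gather}\label{eqn:acute}
\langle d,d'\rangle\geq0\quad\text{for all }d,d'\in D.
\end{gather}

As in \cite[\S2.4]{DH}, the sum $V_D$ of the $F_\lambda\otimes\pi_\mu$ with $(\lambda,\mu)\in D$ is a vertex subalgebra of $V_\Gamma$. By (\ref{eqn:acute}), the conformal weight of $e^\lambda\otimes\bar e^\mu$ is at least $(p-1)(\lambda,\rho)$. So $V_D$ is \emph{conical}: it is graded by $\frac12\ZZ_{\geq0}$ with finite-dimensional weight spaces, and its weight zero space is $\CC\vac$. The $f_i$ are derivations, so by the Leibniz rule
\begin{gather}\label{eqn:K}
\mathcal K:=\bigoplus_{(\lambda,\mu)\in D}M_\lambda\otimes\pi_\mu,\qquad
\cN:=\bigoplus_{\lambda\in\Lambda_+}M_\lambda\otimes\pi_\lambda
\end{gather}
are vertex subalgebras of $V_D$. The second is supported on the null face $\mu=\lambda$.

That face spans a totally isotropic sublattice, with vertex algebra
\[
\Pi:=\bigoplus_{\mu\in\Lambda}F_\mu\otimes\pi_\mu .
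\]
We normalize the vectors $t^\mu:=e^\mu\otimes\bar e^\mu$ so that $t^\mu_{(-1)}t^\nu=t^{\mu+\nu}$.

\subsection{Main Construction}\label{sec:main}

Following \cite{FT,S1}, let $\cU$ be the space of regular maps $u:G\to V_\Gamma$ with $u(gb)=b^{-1}u(g)$ for $b\in B_-$. It is a conformal vertex algebra under pointwise operations, and $G$ acts on it by automorphisms. Evaluation at the identity is a $B_-$-equivariant homomorphism $\ev:\cU\to V_\Gamma$. By Frobenius reciprocity, and the presentation of $L_\lambda$ as a $B_-$-module,
\[
\cU=\bigoplus_{\lambda\in\Lambda_+}\bigoplus_{\mu\in\lambda+Q}L_\lambda\otimes M_\lambda\otimes\pi_\mu .
\]
Here $\ev(Xy_\lambda\otimes u)=Xu$, for $y_\lambda$ a fixed highest weight vector, $u\in M_\lambda\otimes\pi_\mu$, and $X$ a polynomial in the $f_i$. We define $\cB$ to be the subalgebra on which the $T$-weight agrees with the sector,
\begin{gather}\label{eqn:B}
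\cB:=\bigoplus_{(\lambda,\mu)\in D}L_\lambda^\mu\otimes M_\lambda\otimes\pi_\mu .
\end{gather}
Like $V_D$ it is conical, and $\ev$ maps it into $\Pi$. The commutant of $\pi_0$ in $\cU$ is the Feigin--Tipunin algebra
\[
\cV:=\bigoplus_{\lambda\in Q_+}L_\lambda\otimes M_\lambda .
\]
So $\cB$ glues weight spaces of $\cV$ (and of its modules, if $\Lambda\neq Q$) to Fock spaces of negative level, as in \cite{C}.

For $\mu\in W\lambda$ let $y_\mu$ span $L_\lambda^\mu$, and let $u_\mu\in F_\mu$ be the image of $y_\mu\otimes e^\lambda$ under $\ev$. We identify $L_{\lambda^*}$ with the dual of $L_\lambda$. By the \emph{vacuum coefficient} of a series in the zero sector we mean its component along $\vac$.

\begin{prop}\label{prop:ext}
\begin{enumerate}
\item[(i)] The map $\ev$ is injective.
\item[(ii)] The polynomial $a\mapsto\eps_a(u_\mu)$ is a non-zero multiple of $\prod_{\alpha>0}\alpha^{(p-1)\max(0,-(\alpha,\mu))}$.
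\item[(iii)] For $\lambda\in\Lambda_+$ and $\mu\in\lambda+Q$ there is a non-zero monomial $\gamma(z)$ such that the vacuum coefficient of $Y(y\otimes e^\lambda\otimes\bar e^\mu,z)(y'\otimes e^{\lambda^*}\otimes\bar e^{-\mu})$ is $y'(y)\gamma(z)$, for all $y\in L_\lambda$ and $y'\in L_{\lambda^*}$.
\end{enumerate}
\end{prop}
\begin{proof}
Given a reduced word for $w\in W$, we reach $y_{w\lambda}$ from $y_\lambda$ by applying powers $f_i^n$ in turn. At each step the vector acted on has weight pairing to $n\geq 0$ with $\alpha_i$, and is killed by $f_i^{n+1}$. So Lemma \ref{lem:refl} applies at each step, and $\ev$ is injective on lowest weight vectors. The kernel of $\ev$ is stable under $B_-$, so this proves (i). We also obtain
\begin{gather}\label{eqn:GK}
P_{u_{w\lambda}}(w\circ a)=C\prod_{\alpha>0,\ w\alpha<0}c_{(\lambda,\alpha)}((a+\sigma,\alpha)),\qquad C\neq0 .
\end{gather}
The degree of this polynomial is $(p-1)(\lambda-w\lambda,\rho)$, which is the level of $u_{w\lambda}$. Taking leading terms gives (ii).

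The form of the coefficient in (iii) is forced by $G$-invariance and homogeneity. To see that $\gamma\neq0$, take $y=y_{w_0\lambda}$ and $y'=y_{\lambda^*}$, and apply $\ev$. We need $P_{u_{w_0\lambda}}(\lambda^*)\neq0$. This is (\ref{eqn:GK}) with $w=w_0$ and $a+\sigma=-\lambda-\sigma$. Each linear factor is then
$-p(\lambda,\alpha)-(p-1)(\rho,\alpha)+pj+m$, with $j<(\lambda,\alpha)$ and $m<p$, and this is negative.
\end{proof}

\begin{prop}\label{prop:irr}
The $M_\lambda$ are irreducible and pairwise non-isomorphic $\cW$-modules.
\end{prop}
\begin{proof}
Let $y_i$ and $y^i$ be dual bases of $L_\lambda$ and $L_{\lambda^*}$. For $u\in M_\lambda\otimes\pi_\lambda$ and $v\in M_{\lambda^*}\otimes\pi_{-\lambda}$ set
\[
\cZ(u,z)v:=\sum_iY(y_i\otimes u,z)(y^i\otimes v).
\]
This is $G$-invariant. So, by Lemma \ref{lem:W}, it is an intertwining operator with values in $\widetilde\cW:=\cW\otimes\pi_0$.

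We first show that $\cW$ is simple. Let $J$ be a proper ideal, and let $w\in J$ be homogeneous. Then $Y(w,z')\cZ(u,z)v$ has zero vacuum coefficient. By locality so does $\cZ(u,z)Y(w,z')v$. Take $u$ and $v$ of level zero, and extract the zero mode of $w$. Proposition \ref{prop:ext}(iii) gives $P_w(\lambda^*)=0$. This holds for all $\lambda\in\Lambda_+$, so $P_w=0$.

Now choose $a$ with $F_a$ irreducible. The submodule $JF_a$ is spanned by the $w_{(n)}e^a$ with $w\in J$. It does not contain $e^a$, because the $P_w$ vanish, so it is zero. Since $F_0$ acts faithfully on $F_a$ we have $J=0$.

It follows that $\widetilde\cW$ is simple. Its weight one space is killed by $L(1)$, so it is self-dual \cite{Li}. Let $N\subset M_\lambda$ be a non-zero submodule. By the symmetries of intertwining operators \cite{FHL}, the restriction of $\cZ$ to $N\otimes\pi_\lambda$ corresponds to a module map from $M_{\lambda^*}\otimes\pi_{-\lambda}$ to the contragredient of $N\otimes\pi_\lambda$. If $v$ is in the kernel then $\cZ(u,z)v=0$ for all $u\in N\otimes\pi_\lambda$. So $v=0$, by Lemma \ref{lem:inj} and Proposition \ref{prop:ext}(i).

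Thus each weight space of $N\otimes\pi_\lambda$ is at least as large as that of $M_{\lambda^*}\otimes\pi_{-\lambda}$. Exchanging $\lambda$ with $\lambda^*$, the same argument shows that the latter is at least as large as that of $M_\lambda\otimes\pi_\lambda$. Hence $N=M_\lambda$. The highest weights are distinct by Lemma \ref{lem:W}.
\end{proof}

\subsection{Strong Generators}\label{sec:gen}

For a conical vertex algebra $V$ let $V_+$ be the part of positive weight. Let $C_1(V)$ be spanned by $L(-1)V$ and the $u_{(-1)}v$ with $u,v\in V_+$. Then $V$ is strongly finitely generated if and only if $R_V$ is finitely generated, and also if and only if $V_+/C_1(V)$ is finite-dimensional.

We begin with the null face. Let $H$ denote principal Drinfeld--Sokolov reduction, and let $\mathrm{KL}_k$ be the category of graded level $k$ modules for $\hat\g$ on which $\g[t]$ acts locally finitely. We use the following results.
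\begin{enumerate}
\item[(H1)] The functor $H$ is exact on $\mathrm{KL}_k$. If $V$ is a vertex algebra object of $\mathrm{KL}_k$ then $R_{H(V)}\simeq R_V\otimes_{\CC[\g^*]}\CC[\mathcal S]$, where $\mathcal S$ is the Kostant slice \cite[\S4]{A2}. (See also \cite{A3}.)
\item[(H2)] Let $\mathcal D$ be the $\beta\gamma$-system of the Wakimoto realization. Then $H(\mathcal D\otimes F_\lambda)\simeq F_\lambda$, as a module for $H(\mathcal D\otimes F_0)\simeq F_0$. This respects highest weight vectors and induces the Miura map \cite[\S3]{AF}.
\item[(H3)] Let $T_\lambda$ be the reduction of the Weyl module of $\lambda$. For every $k$, its generating function by level is
\[
\chi_\lambda:=(q;q)_\infty^{-\ell}\prod_{\alpha>0}\left(1-q^{(\lambda+\rho,\alpha)}\right).
\]
If $p=1/(k+h^\vee)$ is replaced by an irrational number then $T_\lambda\simeq\bigcap_iF^{(i)}e^\lambda$, and each $F^{(i)}e^\lambda$ has the generating function given in Proposition \ref{prop:rankone} \cite{AF}.
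\end{enumerate}

\begin{prop}\label{prop:null}
The generating function of $M_\lambda$ by level is $\chi_\lambda$, and $\cN$ is strongly finitely generated.
\end{prop}
\begin{proof}
Regard $p$ for a moment as a variable. Each level of $F^{(i)}e^\lambda$ is the image of a matrix over $\CC[p,p^{-1}]$. By Proposition \ref{prop:rankone} and (H3), this matrix has its generic rank at our integer value of $p$. So these subspaces vary continuously there, and the dimension of their intersection can only jump up. Hence the generating function of $M_\lambda$ is at least $\chi_\lambda$, coefficient by coefficient.

Now work in $\mathcal D\otimes\Pi$. The top of the Wakimoto module $\mathcal D\otimes F_\lambda$ is a contragredient Verma module, consisting of polynomials in the fields $\gamma$. For $\lambda\in\Lambda_+$ it contains $L_\lambda$. Let $E_\lambda$ be the $\hat\g$-submodule that this generates, and put $S_\lambda:=L_\lambda\otimes\bar e^\lambda$. The fields of the $S_\lambda$ have regular operator products, and their $(-1)$-products are the Cartan products. So $S:=\bigoplus_\lambda S_\lambda$ is a finitely generated commutative algebra.

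We claim that $\widehat\cN:=\bigoplus_{\lambda\in\Lambda_+}E_\lambda\otimes\pi_\lambda$ is a vertex subalgebra. Write $Y(s,z)s'=\sum_{j\geq0}\Phi_j(s\otimes s')z^j$ for $s\in S_\nu$ and $s'\in S_{\nu'}$. It is enough to show that each $\Phi_j$ takes values in $\widehat\cN$, and we know this for $j=0$. Let $\Omega$ be the split Casimir operator on $L_\nu\otimes L_{\nu'}$. The Sugawara formula for $L(-1)s$ expresses
\[
\Phi_j\circ\left(j+p(\nu,\nu')-p\,\Omega\right)
\]
in terms of negative modes of $\g$ and of the $\bar x$, applied to values of the $\Phi_{j'}$ with $j'<j$. The eigenvalues of $\Omega$ are real and at most $(\nu,\nu')$, so the operator in parentheses is invertible for $j>0$. The claim follows by induction.

The algebra $R_{\widehat\cN}$ is generated by $\g$, the $\bar x(-1)\vac$ and $S$. So $R_{H(\widehat\cN)}$ is finitely generated, by (H1). By (H2) we have a homomorphism $H(\widehat\cN)\to H(\mathcal D\otimes\Pi)\simeq\Pi$. The image of $H(E_\lambda)$ in $F_\lambda$ contains $e^\lambda$, so it contains $M_\lambda$ by Proposition \ref{prop:irr}. It is also a quotient of $T_\lambda$, so its generating function is at most $\chi_\lambda$. By the first paragraph it equals $M_\lambda$, and has generating function $\chi_\lambda$. Thus $\cN$ is a quotient of $H(\widehat\cN)$.
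\end{proof}

We now pass from the null face to the whole cone.

\begin{prop}\label{prop:fg}
The vertex algebra $\cB$ is strongly finitely generated.
\end{prop}
\begin{proof}
For $u\in M_\nu$ and $v\in M_{\nu'}$ write
\[
\cY(u,z)v=\sum_{j\in\ZZ}(u*_jv)\,z^{p(\nu,\nu')+j},\qquad u*_jv\in M_{\nu+\nu'}.
\]
Let $M_\lambda^+$ be $M_\lambda$ for $\lambda\neq0$, and $\cW_+$ for $\lambda=0$. Let $\mathcal C_\lambda\subset M^+_\lambda$ be spanned by $L(-1)M_\lambda$ and the $u*_jv$ with $j\geq0$, $u\in M_\nu^+$, $v\in M_{\nu'}^+$ and $\nu+\nu'=\lambda$.

Project $\cN$ onto $\bigoplus_\lambda M_\lambda$ by discarding the positive levels of each $\pi_\lambda$. If $\xi\in\pi_\nu$ and $\xi'\in\pi_{\nu'}$ have total level $j$, then $(u\otimes\xi)_{(-1)}(v\otimes\xi')$ projects to a multiple of $u*_jv$. For $j>0$ we have $\vac*_jv=0$ and $u*_j\vac\in L(-1)M_\nu$. So $C_1(\cN)$ projects into $\bigoplus_\lambda\mathcal C_\lambda$. By Proposition \ref{prop:null} there are graded complements $Z_\lambda$ to $\mathcal C_\lambda$ in $M_\lambda^+$ with $\bigoplus_\lambda Z_\lambda$ finite-dimensional.

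Let $\cB'$ be the span of $C_1(\cB)$, the $\bar x(-1)\vac$, and the spaces $L_\lambda^\mu\otimes Z_\lambda\otimes\bar e^\mu$. It contains $\bar x(-n)\cB$ for all $n>0$. We show that it contains $L_\lambda^\mu\otimes M_\lambda^+\otimes\bar e^\mu$, by induction on $\lambda$ in the dominance order. This will give $\cB'=\cB_+$, and so prove the proposition.

It suffices to consider $y\otimes m\otimes\bar e^\mu$ with $y\in L_\lambda^\mu$ and $m\in\mathcal C_\lambda$. If $m=L(-1)u$ then this vector is $(L(-1)-\bar\mu(-1))(y\otimes u\otimes\bar e^\mu)$, which lies in $\cB'$. Suppose that $m=u*_jv$ as above. We may assume that $y=y'y''$ with $y'\in L_\nu^{\mu'}$ and $y''\in L_{\nu'}^{\mu''}$. Consider
\[
Y(y'\otimes u\otimes\bar e^{\mu'},z)(y''\otimes v\otimes\bar e^{\mu''}).
\]
By $G$-equivariance, its component of highest weight $\lambda$ is $y$ tensored with the product of $u\otimes\bar e^{\mu'}$ and $v\otimes\bar e^{\mu''}$ in the cone algebra $\mathcal K$. Its other components have lower highest weight. So the coefficient of $z^n$, for
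\[
n=j+\langle(\nu,\mu'),(\nu',\mu'')\rangle,
\]
is $\pm y\otimes m\otimes\bar e^\mu$ modulo $\cB'$. By (\ref{eqn:acute}) we have $n\geq0$, so this coefficient lies in $C_1(\cB)$.
\end{proof}

\section{Associated Varieties}\label{sec:av}

We now compute $X_\cB$. In \S\ref{sec:coul} we map $R_\cB$ to the ring $\CC[\h]\otimes\CC[\Lambda]$, and describe the leaves of $\Spec\cA$. The result of \S\ref{sec:twist} controls the kernel of this map in degree zero. In \S\ref{sec:higgs} we use the Poisson bracket to treat the other degrees.

\subsection{Coulomb Branches}\label{sec:coul}

Define $s:\Pi\to\CC[\h]\otimes\CC[\Lambda]$ by sending $u\otimes\xi\in F_\mu\otimes\pi_\mu$ to the polynomial $a\mapsto\eps_a(u)\bar\eps_a(\xi)$, multiplied by $t^\mu$. The prefactors in (\ref{eqn:wick}) and its analogue cancel, so $s$ induces an algebra homomorphism on $R_\Pi$. Since $(\mu(-1)+\bar\mu(-1))t^\mu=L(-1)t^\mu$, the algebra $R_\Pi$ is generated by the $t^\mu$ and the classes $\bar x$ of the $\bar x(-1)\vac$. So this homomorphism is an isomorphism. We have $s(\bar x)=-px$ and $\{\bar x,t^\mu\}=-p(x,\mu)t^\mu$, so it preserves Poisson brackets.

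Write $R:=R_\cB=\bigoplus_{\mu\in\Lambda}R^\mu$. Composing with $\ev$ we obtain a graded Poisson homomorphism
\begin{gather}\label{eqn:s}
s:R\to\CC[\h]\otimes\CC[\Lambda].
\end{gather}
For $\mu\in\Lambda$ let $\lambda$ be the dominant weight in $W\mu$. By Proposition \ref{prop:ext}(ii), the class of $y_\mu\otimes e^\lambda\otimes\bar e^\mu$ has a multiple $\hat r_\mu\in R^\mu$ with $s(\hat r_\mu)=r_\mu$. Note that
\begin{gather}\label{eqn:rr}
r_\mu r_{-\mu}=\prod_{\alpha>0}\alpha^{(p-1)|(\alpha,\mu)|}.
\end{gather}

The next lemma is a standard property of hypertoric varieties. We include the short proof.

\begin{lem}\label{lem:leaves}
The variety $\Spec\cA$ has dimension $2\ell$, and has finitely many symplectic leaves.
\end{lem}
\begin{proof}
The map $\mu\mapsto r_\mu$ is multiplicative on each closed Weyl chamber, so $\cA$ is finitely generated. Inverting the roots turns it into a localization of $\CC[\h]\otimes\CC[\Lambda]$, so the dimension is $2\ell$.

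Let $\mathfrak p$ be a Poisson prime ideal, and let $\Phi$ be the set of roots that it contains. It is graded, being stable under the $\{x,\cdot\}$. If $r_\mu\notin\mathfrak p$ then $\mu\perp\Phi$, since $\{\alpha,r_\mu\}=(\alpha,\mu)r_\mu$. The converse holds by (\ref{eqn:rr}). We have $\{f,r_\mu\}=(\partial_\mu f)r_\mu$ for $f\in\CC[\h]$. So the zero set of $\mathfrak p\cap\CC[\h]$ is stable under translation by $\Phi^\perp$, and hence equals $\Phi^\perp$.

Thus $\Phi$ determines $\mathfrak p$, and $\Spec\cA/\mathfrak p$ is birational to the cotangent bundle of the torus with character lattice $\Lambda\cap\Phi^\perp$. So there are finitely many irreducible Poisson subvarieties, and each is generically symplectic. The locus where one of them fails to be smooth and symplectic is a union of smaller ones, and the lemma follows.
\end{proof}

\subsection{Twisted Characters}\label{sec:twist}

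Write $\cV^\beta$ for the $T$-weight spaces of $\cV$, and regard $\cV^\beta$ as a subspace of $F_\beta$. Given $a\in\h$, say that a linear map $\psi:\cV\to\CC$ is an \emph{$a$-twisted character} if $\psi(\vac)=1$, if $\psi$ vanishes on $\cV^\beta$ for $\beta\neq0$, and if
\begin{gather}\label{eqn:tw}
e^{-p(\beta,a)z}\,\psi(Y(u,z)v)\in\psi(u)\psi(v)+z^{-1}\CC[z^{-1}]
\end{gather}
for all $u\in\cV^\beta$ and $v\in\cV$. Let $\psi_a$ agree with $\eps_a$ on $\cV^0$ and vanish on the other weight spaces. By (\ref{eqn:wick}) it is an $a$-twisted character.

\begin{prop}\label{prop:unique}
For each $a\in\h$, the only $a$-twisted character is $\psi_a$.
\end{prop}
\begin{proof}
Let $\psi$ be an $a$-twisted character, and let $K\subset G$ be the centralizer of $a$. It is connected and reductive, and contains $T$.

We first show that $\psi$ is $K$-invariant. Set $Y^a(u,z):=e^{-p(\beta,a)z}Y(u,z)$ for $u\in\cV^\beta$. This is a second vertex algebra structure on $\cV$, with translation operator $L(-1)-pa$, and $K$ acts on it by automorphisms. By (\ref{eqn:tw}), $\psi$ is a character of its $C_2$-algebra.

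Let $u\in\cV^\beta$ have conformal weight $d$, with $\beta\neq0$. The $(-1)$-mode of $Y^a(u,z)$ raises conformal weight by at most $d$. So the $n$-th power of $u$ lies in $\cV^{n\beta}$, in weights at most $nd$. But the weights of $\cV^{n\beta}$ are at least $\Delta(n\beta)$, which is quadratic in $n$. Hence $u$ is nilpotent. The nilradical is stable under $K$, and a non-trivial irreducible $K$-module is generated by a vector of non-zero weight. So $\psi$ vanishes on every non-trivial irreducible $K$-submodule of $\cV$. The same applies to $\psi_a$. It remains to show that $\psi=\psi_a$ on $\cV^K$.

Next we compare them on $\cW$. The restriction of $\psi$ is a character of $R_\cW$, so it agrees there with $\psi_{a'}$ for some $a'\in\h$. Let $\lambda\in Q_+$, let $y_i$ be a basis of $L_\lambda$ with $y_i$ of weight $\beta_i$, and let $y^i$ be the dual basis. For $u\in M_\lambda$ and $v\in M_{\lambda^*}$ set
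\[
\cZ_i(z):=Y(y_i\otimes u,z)(y^i\otimes v).
\]
The sum of the $\cZ_i$ is $G$-invariant, so $\psi$ and $\psi_{a'}$ agree on it. By (\ref{eqn:tw}), $\psi(\cZ_i)$ lies in $e^{p(\beta_i,a)z}\CC[z^{-1}]$, and similarly for $\psi_{a'}$. Distinct exponentials are linearly independent over $\CC[z^{-1}]$. So for each $c\in\CC$ we have
\begin{gather}\label{eqn:sep}
\sum_{i:\,(\beta_i,a)=c}\psi(\cZ_i(z))=\sum_{i:\,(\beta_i,a')=c}\psi_{a'}(\cZ_i(z)).
\end{gather}
Take $u=e^\lambda$ and $v=e^{\lambda^*}$. By Proposition \ref{prop:ext}(iii), all the $\cZ_i$ then have the same non-zero leading term $\gamma(z)\vac$. So (\ref{eqn:sep}) shows that $a$ and $a'$ have the same eigenvalues on $L_\lambda$, with the same multiplicities. The functions $\tr_{L_\lambda}x^m$, for $\lambda\in Q_+$ and $m\geq0$, span $\CC[\h]^W$. So $a'\in Wa$, and we may take $a'=a$.

Now multiply (\ref{eqn:sep}) by $c^m$ and sum over $c$. We find that $\psi-\psi_a$ vanishes on the span $\mathcal E$ of all coefficients of the series
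\begin{gather}\label{eqn:am}
\sum_iY(a^my_i\otimes u,z)(y^i\otimes v),
\end{gather}
as $m$, $\lambda$, $u$ and $v$ vary. We complete the proof by showing that $\mathcal E\supset\cV^K$. The commutator formula shows that $\mathcal E$ is a $\cW$-submodule. So by Proposition \ref{prop:irr} we have $\mathcal E=\bigoplus_\nu\mathcal E_\nu\otimes M_\nu$ for some subspaces $\mathcal E_\nu\subset L_\nu$. Let $\xi$ be a linear functional on $L_\nu$ that vanishes on $\mathcal E_\nu$. We must show that it vanishes on $L_\nu^K$.

Decompose $\End L_\lambda=L_\lambda\otimes L_{\lambda^*}$ as a direct sum of irreducible submodules $\iota_j(L_{\nu_j})$, and write $a^m=\sum_j\iota_j(b_j)$. By equivariance, (\ref{eqn:am}) equals $\sum_jb_j\otimes\cY_j(u,z)v$, where $\cY_j$ takes values in $M_{\nu_j}$ and depends linearly on $\iota_j$. Lemma \ref{lem:inj} shows that the $\cY_j$ with $\nu_j=\nu$ are linearly independent. So $\xi(b_j)=0$ for all such $j$. In other words, $\xi(\theta(a^m))=0$ for every $G$-map $\theta:\End L_\lambda\to L_\nu$.

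The enveloping algebra of $\g$ acts faithfully on $\bigoplus_{\lambda\in Q_+}L_\lambda$. So symmetrization embeds $\Sym^m\g$ in a finite sum of the $\End L_\lambda$, and it sends $a^m$ to $a^m$. It follows that $\xi(\theta(a))=0$ for every $G$-equivariant polynomial map $\theta:\g\to L_\nu$. The orbit of $a$ is closed in $\g$ with stabilizer $K$, and $G$ is reductive. So every vector in $L_\nu^K$ is the value at $a$ of such a map, and $\xi$ vanishes on $L_\nu^K$.
\end{proof}

\subsection{Higgs Branches}\label{sec:higgs}

\begin{prop}\label{prop:ker}
The kernel of the map $s$ of (\ref{eqn:s}) is the nilradical of $R$.
\end{prop}
\begin{proof}
The target of $s$ is a domain, so it suffices to show that the kernel consists of nilpotent elements. We begin in degree zero, where $R^0$ is a quotient of $\cV^0\otimes\pi_0$.

Let $\varphi:R\to\CC$ be an algebra homomorphism, and define $a\in\h$ by $\varphi(\bar x)=-p(x,a)$. Set $\psi(u):=\varphi(u\otimes\vac)$ for $u\in\cV^0$, and extend $\psi$ by zero to the other weight spaces. Then $\varphi(u\otimes\xi)=\psi(u)\bar\eps_a(\xi)$ on $\cV^0\otimes\pi_0$.

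The image of $L_\lambda^\beta\otimes M_\lambda$ in $F_\beta$ is spanned by monomials in the $f_i$ applied to $M_\lambda$, so it is the same in every sector. Thus $\cV^\beta\otimes\pi_\beta\subset\ev(\cB)$ for $\beta\in Q$. For $u\in\cV^\beta$ and $v\in\cV^{-\beta}$ we have
\[
\varphi\left(Y(u\otimes\bar e^\beta,z)(v\otimes\bar e^{-\beta})\right)=\pm z^{p(\beta,\beta)}e^{-p(\beta,a)z}\,\psi(Y(u,z)v).
\]
The left side is a polynomial in $z^{-1}$, since $\varphi$ vanishes on $C_2(\cB)$. For $\beta=0$ the sign is positive and the constant term is $\psi(u)\psi(v)$. So $\psi$ is an $a$-twisted character, and $\psi=\psi_a$ by Proposition \ref{prop:unique}. That is, $\varphi(u)=s(u)(a)$ for all $u\in R^0$. The algebra $R$ is finitely generated by Proposition \ref{prop:fg}, so the Nullstellensatz shows that $R^0\cap\ker s$ consists of nilpotent elements.

Now let $u\in R^\mu\cap\ker s$ with $\mu\neq0$, and suppose that $u$ lies outside a minimal prime $\mathfrak p$ of $R$. Minimal primes are stable under derivations, so $\mathfrak p$ is a Poisson ideal. The product $u\hat r_{-\mu}$ lies in $R^0\cap\ker s$, so $\hat r_{-\mu}\in\mathfrak p$. By (\ref{eqn:rr}) and the degree zero case,
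\[
\hat r_\mu\hat r_{-\mu}\equiv\prod_{\alpha>0}(-\bar\alpha/p)^{(p-1)|(\alpha,\mu)|}\pmod{\mathfrak p}.
\]
So $\bar\alpha\in\mathfrak p$ for some root $\alpha$ with $(\alpha,\mu)\neq0$. But then $\{\bar\alpha,u\}=-p(\alpha,\mu)u$ lies in $\mathfrak p$, which is a contradiction.
\end{proof}

We can now assemble the proofs of the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Strong finite generation is Proposition \ref{prop:fg}. The formula (\ref{eqn:char}) follows from (\ref{eqn:B}) and Proposition \ref{prop:null}.

Let $I$ be a non-zero ideal of $\cB$. By Proposition \ref{prop:irr}, the $M_\lambda\otimes\pi_\mu$ are irreducible and pairwise non-isomorphic modules for $\cW\otimes\pi_0$. So $I$ contains $y\otimes e^\lambda\otimes\bar e^\mu$ for some non-zero $y\in L_\lambda^\mu$. Choose $y'\in L_{\lambda^*}^{-\mu}$ with $y'(y)\neq0$. Proposition \ref{prop:ext}(iii) then shows that $\vac\in I$.
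\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Proposition \ref{prop:ker} and Lemma \ref{lem:leaves} it remains to show that $s(R)=\cA$. Let $\overline R$ be the quotient of $R$ by its nilradical, and let $O\subset\overline R$ be the subalgebra generated by the $\bar x$. We must show that $\overline R{}^\mu=O\hat r_\mu$ for all $\mu$. If $\mu$ is dominant then $r_\mu=t^\mu$. So $s(O\hat r_\mu)$ is all of $\CC[\h]t^\mu$, and the claim follows because $s$ is injective on $\overline R$.

For the other weights we use the Weyl group. Given $w\in W$, lift the isometry $(\lambda,\mu)\mapsto(\lambda,w\mu)$ of $\Gamma$ to an automorphism of $V_\Gamma$. After adjusting by a character of $\Gamma$, we may assume that the lift fixes each $e^{-\alpha_i}\otimes\vac$. Then it commutes with $B_-$, and so acts on $\cU$. Compose it with a representative of $w$ in the normalizer of $T$. The result is an automorphism of $\cB$ that preserves $O$, maps $R^\mu$ onto $R^{w\mu}$, and sends $\hat r_\mu$ to a non-zero multiple of $\hat r_{w\mu}$. So the claim for $\mu$ implies the claim for $w\mu$.
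\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:higgs}]
The gauge torus of the quiver theory is $(\CC^\times)^N/\CC^\times$, and its cocharacter lattice is $\ZZ^N/\ZZ(1,\dots,1)=P$. The edges supply $p-1$ hypermultiplets for each positive root. Write $d(m,n):=\frac12(|m|+|n|-|m+n|)$. By (\ref{eqn:A}) we have
\[
r_\mu r_\nu=r_{\mu+\nu}\prod_{\alpha>0}\alpha^{(p-1)\,d((\alpha,\mu),(\alpha,\nu))},
\]
which is the presentation of the Coulomb branch algebra given in \cite[\S4]{BFN}. So the corollary follows from Theorem \ref{thm:two}.
\end{proof}

\appendix
\section{Examples}\label{sec:ex}

Take $\g=\mathfrak{sl}_N$ and $\Lambda=P$. The central charge of $\cB$ is $2(N-1)-N(N^2-1)(p-1)^2/p$. The ring $\cA$ is generated by $\h$ and the $r_\mu$ with $\mu$ conjugate to a fundamental weight $\varpi_j$, and $\hat r_{\varpi_j}$ has conformal weight $(p-1)j(N-j)/2$. The first three rows below are among the previously known cases.

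\begin{center}
\begin{tabular}{ccrcl}
\toprule
$(N,p)$ & Theory & $c$ & $\dim X_\cB$ & Weights of the $\hat r_{\varpi_j}$\\
\midrule
$(2,2)$ & $(A_1,A_1)$ & $-1$ & $2$ & $1/2$\\
$(2,3)$ & $(A_1,A_3)$ & $-6$ & $2$ & $1$\\
$(3,2)$ & $(A_2,A_2)$ & $-8$ & $4$ & $1,\ 1$\\
$(3,3)$ & $(A_2,A_5)$ & $-28$ & $4$ & $2,\ 2$\\
$(4,2)$ & $(A_3,A_3)$ & $-24$ & $6$ & $3/2,\ 2,\ 3/2$\\
$(5,2)$ & $(A_4,A_4)$ & $-52$ & $8$ & $2,\ 3,\ 3,\ 2$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
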